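\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\smat}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\gns}{\Gamma_{ns}}
\newcommand{\gnsp}{\Gamma^{+}_{ns}}
\newcommand{\Lns}{\mathscr{L}_{ns}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
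\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[GKZ for non-split Cartan curves via Hecke correspondences]
{The Gross-Kohnen-Zagier theorem for non-split Cartan curves via Hecke
correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of odd analytic rank whose conductor is the
square of a prime $p$. Kohen and Sirolli deduced from Borcherds' modularity
theorem that the special points which $E$ receives from the non-split Cartan
curve of level $p$ are governed by a Jacobi form of weight $6$, indexed by a
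lattice of rank $9$. We give a simpler proof, in which the modularity is
obtained directly by restricting Hecke correspondences to the diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of odd analytic rank. By the theorem of Gross,
Kohnen and Zagier \cite[Theorem C]{GKZ}, the classical Heegner points in
$E(\Q)\otimes\Q$ are multiples of a single point, and the multipliers are the
Fourier coefficients of a Jacobi form.

Suppose that the conductor of $E$ is $p^2$, with $p$ prime. The classical
construction then uses imaginary quadratic fields in which $p$ splits. For those
in which $p$ is inert, the non-split Cartan curve $X_{ns}^+(p)$ provides points
$Q_{D,s}^+\in E(\Q)\otimes\Q$, whose heights were computed by Zhang
\cite{Zhang}. The purpose of this article is to give a simpler proof of the
following result of Kohen and Sirolli \cite{KS}.

\begin{thm*}[Theorem \ref{thm:main}]
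There are a positive definite even lattice $(\Lns,\beta)$ of rank $9$, a Jacobi
cusp form $\psi_E$ of weight $6$ and index $\Lns$, and a point
$Q\in E(\Q)\otimes\Q$ such that
\[
	Q_{D,s}^+=c_{\psi_E}\left(\beta(s)-D/4p^2,s\right)\,Q
\]
for all negative discriminants $D$ prime to $p$ and all $s\in\Z/2p^2$.
Moreover, $Q\neq0$ if and only if $L'(E/\Q,1)\neq0$.
\end{thm*}

The heart of the matter is the modularity of the generating series of the
special cycles. In \cite{KS} it is taken from Borcherds \cite{Bor}, and so it
rests on automorphic products, Serre duality and McGraw's rationality theorem
\cite{McG}. The lattice is then supplied by Nikulin's existence theorem
\cite{Nik}. Other proofs of modularity theorems of this kind use height pairings
\cite{GKZ}, the theory of Kudla and Millson in higher dimension \cite{YZZ} or,
for Shimura curves without cusps, $p$-adic uniformization \cite{BDGR}.

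We need none of these. Working on a modular curve of full level, we argue in
three steps.
\begin{enumerate}
\item The generating series of the Hecke operators is modular of weight $2$.
In level $1$ this is the symmetry of $\sum_n (T_nf)(z)e^{2\pi in\tau}$ in $z$
and $\tau$. In general the symmetry holds up to a finite Fourier transform.
\item The class of the divisor of fixed points of a Hecke correspondence depends
only on its action on cusp forms, up to cusps and torsion. So these divisors
also have a modular generating series.
\item The latter series is the series of the special cycles multiplied by
Jacobi's theta function, which has no zeros and can be cancelled.
\end{enumerate}
The lattice $\Lns$ is written down as a sublattice of index $p$ of
$A_1\oplus E_8$. Two deep results remain, and they play the same role as in
\cite{KS}: Zhang's formula handles the case $L'(E/\Q,1)=0$, and the theorem of
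Gross, Zagier and Kolyvagin shows that $E(\Q)\otimes\Q$ is a line in the other
case. Neither enters the proof of modularity. No result of \cite{KS} is used in
the proofs.

Each step has precedents. The statement in (1) is a classical form of Shimizu's
lifting \cite{Shi} for the split quaternion algebra. Step (2) goes back to
Hurwitz's theory of correspondences, and the resulting classes are essentially
the Chow-Heegner points of Darmon, Rotger and Sols \cite{DRS}. The factorization
in (3) underlies the class number relations of Kronecker and Hurwitz. The idea
of proving modularity by embedding the curve in a larger variety and removing a
theta factor is due to Zagier \cite{Zag}, who used Hilbert modular surfaces, and
it was developed by Yuan, Zhang and Zhang \cite{YZZ}. Closest to our geometry,
Kerr, Li, Qiu and Yang \cite{KLQY} write Heegner divisors as restrictions of
Hecke correspondences to the diagonal, in order to study Ceresa cycles. In
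higher weight, Du \cite{Du} uses graphs of isogenies to establish the relations
among Heegner cycles prescribed by weakly holomorphic forms. What we add is the
observation that when the larger variety is the square of a modular curve, the
whole proof of modularity can be done by hand.

\medskip

After fixing notation, we define the special cycles in Section
\ref{sect:cycles} and map them to $E$ in Section \ref{sect:param}. Section
\ref{sect:hecke}, which is valid in any level, contains steps (1) and (2). The
two following sections deal with the lattices and with Jacobi forms. In Section
\ref{sect:main} we carry out step (3) and deduce the theorem. A short example
closes the article.

\section{Setting}

Throughout, $p$ is an odd prime and $E/\Q$ is an elliptic curve of conductor
$p^2$ whose analytic rank is odd. We put
\[
	m=2p^2,\qquad N=4p^2.
\]
We fix an integer $\eps\equiv1\pmod 4$ which is not a square modulo $p$, and an
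inverse $\beps$ of $\eps$ modulo $N$. We write $e(x)=e^{2\pi ix}$,
$e_N(x)=e(x/N)$ and $q^x=e(x\tau)$, with $\tau$ in the upper half plane $\HH$.
Square roots are principal, and Picard groups are those of algebraic varieties
over $\CC$.

The bilinear form attached to a quadratic form $\beta$ is
$\beta(x,y)=\beta(x+y)-\beta(x)-\beta(y)$. On $M_2(\Q)$ we use
$\beta(M)=-\det(M)/N$, for which the scalars are orthogonal to the matrices of
trace zero.

We identify an integral binary quadratic form $v=[A,B,C]$ with the matrix
$\smat{B&2C\\-2A&-B}$. Then $\disc v=-\det v$, and $\SL_2(\Z)$ acts on forms by
conjugation. If $\disc v<0$, the matrix $v$ has a unique fixed point
$z_v\in\HH$, which is a root of $AX^2+BX+C$. The point $z_v$ and the
discriminant determine $v$ up to sign.

\section{Special cycles on non-split Cartan curves}\label{sect:cycles}

Let $R=\smat{0&1\\\eps&0}$, so that $\F_p[R]\subset M_2(\F_p)$ is a field of
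order $p^2$. Let $\gnsp$ be the group of the $\gamma\in\SL_2(\Z)$ such that
$\gamma R\gamma^{-1}\equiv\pm R\pmod p$, and let $\gns$ be the subgroup of index
$2$ on which the sign is $+$. We denote by $Y_{ns}^+$ the curve
$\gnsp\backslash\HH$, by $X_{ns}^+$ its compactification and by $J_{ns}^+$ the
Jacobian.

The normalizer of the non-split Cartan group $\F_p[R]^\times$ is the stabilizer
of $\F_p[R]$, and all the subfields of order $p^2$ of $M_2(\F_p)$ are conjugate.
Hence the usual model of $Y_{ns}^+$ over $\Q$ is the coarse moduli space of
pairs $(\cE,F)$, where $\cE$ is an elliptic curve and $F\subset\End(\cE[p])$ is
a subfield of order $p^2$. The point $z\in\HH$ corresponds to
$(\cE_z,\F_p[R])$, where $\cE_z=\CC/(\Z z+\Z)$ and matrices act on the rows of
coordinates with respect to $z/p,1/p$.

Consider the lattice of the forms whose reduction lies in $\F_p[R]$, that is,
\[
	\cQ_{ns}=\{[A,B,C] : B\equiv A+C\eps\equiv0\pmod p\}.
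\]
Define $\sigma:\cQ_{ns}\to\Z/m$ by $\sigma(v)\equiv A-C\eps\pmod{p^2}$ and
$\sigma(v)\equiv B\pmod2$. The forms $[-C\eps,B,C]$ with $p\mid B$ show that
this homomorphism is onto. It satisfies
\begin{equation}\label{eqn:sigma}
	\sigma(v)^2\equiv\eps\disc v\pmod N,\qquad
	v\equiv-\beps\,\sigma(v)R\pmod p.
\end{equation}
Indeed, the first congruence is clear modulo $4$, and modulo $p^2$ it follows
from $\eps\disc v=\eps B^2+(A-C\eps)^2-(A+C\eps)^2$. In the second one both
sides reduce to $2CR$.

For an integer $D<0$ and $s\in\Z/m$ we set
\[
	\cQ_{D,s}=\{v\in\cQ_{ns} : \disc v=D,\ \sigma(v)=s\},\qquad
	Z_{D,s}=\sum_{v\in\cQ_{D,s}}[z_v].
\]
Thus $Z_{D,s}$ is a locally finite divisor on $\HH$. It equals $Z_{D,-s}$, and
it vanishes unless $s^2\equiv\eps D\pmod N$. We call $(D,s)$ \emph{admissible}
if this congruence holds and $p\nmid D$. The integers $D$ which occur in
admissible pairs are the negative discriminants which are not squares modulo
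$p$. Each of them determines $s$ up to sign, and $s\not\equiv-s\pmod p$.

Let $(D,s)$ be admissible. By \eqref{eqn:sigma}, the group $\gns$ preserves
$\cQ_{D,s}$, the other elements of $\gnsp$ exchange it with $\cQ_{D,-s}$, and
the stabilizer in $\SL_2(\Z)$ of a form $v\in\cQ_{D,s}$ is contained in $\gns$.
Let $2w_v$ be the order of this stabilizer, and let $\cP_{D,s}$ be the set of
positive definite forms in $\cQ_{D,s}$. The \emph{special cycle} is the divisor
with rational coefficients
\[
	P_{D,s}^+=\sum_{v\in\cP_{D,s}/\gns}\frac1{w_v}[z_v]
	\qquad\text{on } Y_{ns}^+.
\]
If $p\nmid D$ but $(D,s)$ is not admissible, the sum is empty and $P_{D,s}^+=0$.

\begin{remark}
The weights $1/w_v$ are those of \cite{GKZ}, and they matter only when $-D/3$ or
$-D/4$ is a square. They are not displayed in \cite{KS}, but the Hecke relations
used there presuppose them.
\end{remark}

\begin{lemma}\label{lem:cycles}
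Let $(D,s)$ be admissible.
\begin{enumerate}
\item The pull-back of $P_{D,s}^+$ to $\HH$ is $Z_{D,s}$.
\item We have
\[
	P_{D,s}^+=\sum_{\cE}\frac{2}{\#\Aut\cE}\,\big[(\cE,\End(\cE)/p)\big],
\]
where $\cE$ runs over the isomorphism classes of complex elliptic curves whose
endomorphism ring contains the order $\OO_D$ of discriminant $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positive definite forms of discriminant $D$ in $\cQ_{ns}$ make up the set
$\cP=\cP_{D,s}\sqcup\cP_{D,-s}$, and $\cP_{D,s}/\gns=\cP/\gnsp$. The map
$\HH\to Y_{ns}^+$ has ramification index $w_v$ at $z_v$, so the pull-back is
$\sum_{v\in\cP}[z_v]$. This is $Z_{D,s}$, because
$\cQ_{D,s}=\cP_{D,s}\sqcup(-\cP_{D,-s})$.

The endomorphisms of $\cE_z$ are the integral matrices having $\smat{z\\1}$ as
an eigenvector. Therefore $\End(\cE_z)$ contains $\OO_D$ exactly when $z=z_v$
for a positive definite form $v$ of discriminant $D$, the order being generated
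by $(D+v)/2$. In that case $\#\Aut\cE_z$ is the order of the stabilizer of $v$,
and $\End(\cE_z)/p=\F_p[v]$ is a field of order $p^2$, since $D$ is not a square
modulo $p$. This field is $\F_p[R]$ if and only if $v\in\cP$. So the two sides
of (2) have the same support and the same multiplicities.
\end{proof}

\section{Modular parametrization and Zhang's formula}\label{sect:param}

Since the analytic rank of $E$ is odd, its Atkin-Lehner sign at $p$ is $1$, and
there is a non-zero Hecke-equivariant homomorphism $\pi^+:J_{ns}^+\to E$ defined
over $\Q$ (see \cite{Chen} and \cite[Theorem 1.3.1]{Zhang}). Let $\xi$ be the
average of the cusps of $X_{ns}^+$. Differences of cusps are torsion by the
Manin-Drinfeld theorem, so $P\mapsto\pi^+(P-\deg(P)\xi)$ defines a map
\[
	\pi^+:\Pic(Y_{ns}^+)\otimes\Q\longrightarrow E(\CC)\otimes\Q.
\]
For $p\nmid D$ we let $Q_{D,s}^+=\pi^+(P_{D,s}^+)$. The divisor in Lemma
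\ref{lem:cycles}(2) is invariant under $\Aut(\CC)$, and so is $\xi$. Hence
\begin{equation}\label{eqn:rational}
	Q_{D,s}^+\in E(\Q)\otimes\Q.
\end{equation}

Suppose that $(D,s)$ is admissible with $D$ fundamental, and let
$K=\Q(\sqrt D)$. By the theory of complex multiplication, the same divisor is
then a multiple of the trace of one of its points from the Hilbert class field
to $K$. This trace is the subject of the first of the two results we quote.

\begin{thm}[{Zhang \cite[Theorem 1.2.1]{Zhang}; see also
\cite[Theorem 1.5]{CST}}]\label{thm:zhang}
If $(D,s)$ is admissible and $D$ is fundamental, the N\'eron-Tate height of
$Q_{D,s}^+$ is a non-zero multiple of $L'(E/K,1)$.
\end{thm}

\begin{thm}[Gross-Zagier \cite{GZ}, Kolyvagin \cite{Kol}]\label{thm:gzk}
If $L'(E/\Q,1)\neq0$, so that $E$ has analytic rank $1$, then $E(\Q)$ has rank
$1$.
\end{thm}

\begin{prop}\label{prop:vanishing}
If $L'(E/\Q,1)=0$, then all the points $Q_{D,s}^+$ vanish.
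\end{prop}

\begin{proof}
We may assume that $(D,s)$ is admissible, and by Lemma \ref{lem:cycles}(2) we
may drop $s$ from the notation. The $L$-function of $E/K$ is the product of
those of $E$ and of its twist by $K$, so it has a zero of order at least $2$ at
$1$. For fundamental $D$ we conclude by Theorem \ref{thm:zhang}.

Let $\ell\neq p$ be a prime. An isogeny $\cE\to\cE'$ of degree $\ell$ identifies
$\cE[p]$ with $\cE'[p]$ and $\End(\cE)/p$ with $\End(\cE')/p$. By Lemma
\ref{lem:cycles}(2), the special cycles therefore satisfy the same Hecke
relation as their images on the $j$-line \cite[p.~507]{GKZ}, namely
\[
	T_\ell P_D^+=P_{D\ell^2}^++\left(\tfrac D\ell\right)P_D^+
	+\ell P_{D/\ell^2}^+,
\]
the last term being present only when $D/\ell^2$ is a discriminant. Applying
$\pi^+$, we see that $Q_{D\ell^2}^+$ is a combination of $Q_D^+$ and
$Q_{D/\ell^2}^+$. Induction on $|D|$ finishes the proof.
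\end{proof}

\section{Hecke correspondences}\label{sect:hecke}

In this section $N$ could be any integer greater than $2$. The principal
congruence subgroup $\Gamma=\Gamma(N)$ acts freely on $\HH$. Let
$Y=\Gamma\backslash\HH$, let $X$ be its compactification, and let $\cS$ be the
space of cusp forms of weight $2$ for $\Gamma$. We identify divisors on $Y$ with
their pull-backs to $\HH$.

For $n\geq1$ let $\cM_n$ be the set of integral matrices of determinant $n$. For
$M=\smat{a&b\\c&d}\in\cM_n$ put $(f|M)(z)=n(cz+d)^{-2}f(Mz)$. Given a function
$\phi:M_2(\Z/N)\to\CC$, we define operators $T_{n,\phi}\in\End(\cS)$ and their
generating series by
\[
	T_{n,\phi}f=\sum_{M\in\Gamma\backslash\cM_n}\phi(M)\,f|M,\qquad
	T_\phi(\tau)=\sum_{n\geq1}T_{n,\phi}\,q^{n/N}.
\]
There are $O(n^2)$ cosets, and $f\mapsto f|M$ preserves
$\sup\operatorname{Im}(z)|f(z)|$. Hence $T_{n,\phi}=O(n^2)$, and the series
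converges on $\HH$. The Fourier transform of $\phi$ is
\[
	\hat\phi(M)=\frac1{N^2}\sum_{M'\in M_2(\Z/N)}\phi(M')\,e(\beta(M,M')).
\]

\begin{prop}\label{prop:hecke}
We have $T_\phi(-1/\tau)=\tau^2\,T_{\hat\phi}(\tau)$.
\end{prop}

\begin{proof}
Fix $f\in\cS$ and let $K_\phi(z,\tau)=(T_\phi(\tau)f)(z)$. Writing matrices as
pairs of columns, define
\[
	\phi^\flat(x,y)=\phi(-y,x),\qquad
	\phi^\sharp(x,y)=\frac1N\sum_{y'\in(\Z/N)^2}\phi(x,y')\,e_N(\det(y',y)).
\]
Composing these operations we get
\[
	\phi^{\sharp\flat\sharp}(x,y)=\frac1{N^2}\sum_{x',y'}\phi(x',y')\,
	e_N\big({-\det(x,y')}-\det(x',y)\big)=\hat\phi(x,y).
\]
So it is enough to prove, for all $\phi$, that
\begin{equation}\label{eqn:symmetry}
	K_\phi(-1/z,\tau)=z^2K_{\phi^\flat}(z,\tau),\qquad
	K_\phi(z,\tau)=K_{\phi^\sharp}(\tau,z),
\end{equation}
because then
\[
	K_\phi(z,-1/\tau)=K_{\phi^\sharp}(-1/\tau,z)
	=\tau^2K_{\phi^{\sharp\flat}}(\tau,z)=\tau^2K_{\hat\phi}(z,\tau).
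\]

The first identity in \eqref{eqn:symmetry} is the change of variable
$M\mapsto M\smat{0&-1\\1&0}$. For the second, let $\gamma$ run over
representatives of $\Gamma\backslash\SL_2(\Z)$. By the Hermite normal form, the
matrices $\gamma\smat{a&b\\0&d}$ with $a,d\geq1$, $ad=n$ and $0\leq b<Nd$
represent each coset in $\Gamma\backslash\cM_n$ exactly $N$ times. If
$f|\gamma=\sum_{\nu\geq1}c_\gamma(\nu)e_N(\nu z)$, then
\[
	f\big|\gamma\smat{a&b\\0&d}
	=\frac ad\sum_{\nu\geq1}c_\gamma(\nu)\,e_N\big(\nu(az+b)/d\big).
\]
When we sum over the $d$ values of $b$ in a given class modulo $N$, only the
terms with $\nu=dl$, $l\in\Z$, survive. This gives the absolutely convergent
expansion
\[
	K_\phi(z,\tau)=\frac1N\sum_\gamma\sum_{a,d,l\geq1}
	a\,c_\gamma(dl)\,G^{\gamma,a}_\phi(l,d)\,e_N(alz+ad\tau),
\]
where
\[
	G^{\gamma,a}_\phi(l,d)=\sum_{b\in\Z/N}
	\phi\left(\gamma\smat{a&b\\0&d}\right)e_N(lb).
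\]
Substituting $y'=\gamma\smat{b'\\d'}$ in the definition of $\phi^\sharp$, we
find
\[
	G^{\gamma,a}_{\phi^\sharp}(d,l)=\frac1N\sum_{b,b',d'\in\Z/N}
	\phi\left(\gamma\smat{a&b'\\0&d'}\right)e_N\big(lb'+(d-d')b\big)
	=G^{\gamma,a}_\phi(l,d).
\]
The second identity follows by exchanging $d$ and $l$ in the expansion.
\end{proof}

We now turn to fixed points. A non-scalar matrix $M\in\cM_n$ fixes a point of
$\HH$ if and only if $(\tr M)^2<4n$, and this point $z_M$ is then unique. When
$\phi$ has integer values we consider the divisor on $Y$ given by
\[
	\Fix_{n,\phi}=\sum_{M\in\cM_n,\ (\tr M)^2<4n}\phi(M)\,[z_M].
\]

\begin{prop}\label{prop:fixed}
For every homomorphism $\lambda:\Pic(Y)\to\Q$ there is an $\R$-linear map
$\tilde\lambda:\End(\cS)\to\R$ such that
\[
	\lambda(\Fix_{n,\phi})=\tilde\lambda(T_{n,\phi})
\]
for all $n\geq1$ and all integer valued $\phi$.
\end{prop}

\begin{proof}
These $T_{n,\phi}$ are integral combinations of double coset operators, so their
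transposes preserve the period lattice $H_1(X,\Z)$ in the dual of $\cS$. The
additive group $\mathbb T$ which they generate is thus discrete in $\End(\cS)$,
and every homomorphism $\mathbb T\to\R$ extends to an $\R$-linear map on
$\End(\cS)$. It remains to show that if a finite sum $\sum_nT_{n,\phi_n}$, with
$\phi_n$ integer valued, is zero, then $\sum_n\Fix_{n,\phi_n}$ is torsion in
$\Pic(Y)$.

The locally finite divisor
\[
	\sum_n\sum_{M\in\cM_n}\phi_n(M)\,\{(z,z')\in\HH^2 : z'=Mz\}
\]
is invariant under $\Gamma\times\Gamma$. It descends to a divisor $\cC$ on
$Y\times Y$ whose components are modular correspondences, and in particular are
algebraic curves finite over both factors. Let $\overline\cC$ be its closure in
$X\times X$. Restricting $\OO(\overline\cC)$ to the curves $\{x\}\times X$ gives
a morphism $X\to\Pic(X)$, which on $Y$ is
\[
	z\longmapsto\sum_n\sum_{M\in\Gamma\backslash\cM_n}\phi_n(M)\,[Mz].
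\]
It is constant by Abel's theorem, because for every $f\in\cS$
\[
	\frac d{dz}\sum_n\sum_{M\in\Gamma\backslash\cM_n}\phi_n(M)
	\int_i^{Mz}f(z')\,dz'=\sum_n(T_{n,\phi_n}f)(z)=0.
\]
The seesaw principle \cite[\S5, Corollary 6]{Mum} says that a line bundle on
$X\times X$ which is trivial on every $\{x\}\times X$ comes from the first
factor. Consequently
$\OO(\overline\cC)\simeq\mathrm{pr}_1^*\mathcal A\otimes\mathrm{pr}_2^*\mathcal
B$ for some line bundles $\mathcal A,\mathcal B$ on $X$. Now $\overline\cC$
meets $X\times\{\infty\}$ and $\{\infty\}\times X$ only at pairs of cusps.
Restricting to these two curves, we see that $\mathcal A$ and $\mathcal B$ are
trivial on $Y$. Hence $\OO(\cC)$ is trivial on $Y\times Y$.

Finally we restrict $\OO(\cC)$ to the diagonal. If $M=\smat{a&b\\c&d}$ is not
scalar, the equation $z'-Mz$ of its graph becomes $(cz^2+(d-a)z-b)/(cz+d)$. This
function has a simple zero at $z_M$ if $(\tr M)^2<4\det M$, and it has no other
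zeros in $\HH$. So the non-scalar matrices contribute exactly
$\sum_n\Fix_{n,\phi_n}$. The scalar matrices contribute a power of the normal
bundle of the diagonal, which is the tangent bundle of $Y$. That bundle is
torsion, because the modular discriminant gives a section $\Delta(z)(dz)^6$ of
$\Omega_Y^{\otimes6}$ without zeros. Since the two contributions add up to zero
in $\Pic(Y)$, the first one is torsion too.
\end{proof}

\section{The lattices}

We return to $N=4p^2$. For $s\in\Z/m$ let $\phi_s$ and $\phi_s'$ be the
characteristic functions of the subsets $\Z+\sigma^{-1}(s)$ and
$m\Z+\sigma^{-1}(s)$ of $M_2(\Z)$, where integers stand for scalar matrices.

\begin{lemma}\label{lem:fourier}
The functions $\phi_s$ and $\phi_s'$ factor through $M_2(\Z/N)$, and
\[
	\hat\phi_s=\sum_{r\in\Z/m}e(\beps rs/m)\,\phi_r'.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:sigma} we have $\beta(v)\equiv\beps\sigma(v)^2/N\pmod1$ on
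$\cQ_{ns}$, and hence
\begin{equation}\label{eqn:pairing}
	\beta(v,v')\equiv\beps\,\sigma(v)\sigma(v')/m\pmod1.
\end{equation}
Let $L_{ns}=\ker\sigma$. As $\beta(1,1)=-1/m$, the lattices
$\Lambda=\Z\oplus L_{ns}$ and $\Lambda'=m\Z\oplus\cQ_{ns}$ pair integrally with
each other. The basis $[0,p,0]$, $[p,0,0]$, $[-\eps,0,1]$ of $\cQ_{ns}$ has Gram
determinant $-1/m$, and $L_{ns}$ has index $m$ in $\cQ_{ns}$. So $\Lambda$ and
$\Lambda'$ both have Gram determinant $1$, and they are dual to each other.

Both lie in $M_2(\Z)$, so both contain its dual $NM_2(\Z)$. This proves the
first claim, since $\phi_s$ and $\phi'_s$ are the characteristic functions of
cosets of $\Lambda$ and $\Lambda\cap\Lambda'$. The Gram determinant of
$NM_2(\Z)$ is $N^4$, so its index in $\Lambda$ is $N^2$. If $\sigma(v)=s$,
orthogonality of characters now shows that $\hat\phi_s(M)$ equals
$e(\beta(M,v))$ for $M\in\Lambda'$ and vanishes otherwise. We conclude by
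\eqref{eqn:pairing}.
\end{proof}

In particular every $\cQ_{D,s}$ is stable under $\Gamma(N)$, even if $p\mid D$.
Thus all the $Z_{D,s}$ are divisors on $Y$.

The index of our Jacobi forms is obtained as in the first step of Kneser's
construction of neighbouring lattices.

\begin{lemma}\label{lem:lattice}
There are a positive definite even lattice $(\Lns,\beta)$ of rank $9$ and an
isomorphism $\Lns^\vee/\Lns\simeq\Z/m$ under which $\beta$ becomes
$s\mapsto\beps s^2/N\pmod1$.
\end{lemma}

\begin{proof}
Since $\beps\equiv p^2\pmod4$, there is $\kappa\geq1$ with
$p^2+4\kappa\equiv\beps\pmod N$. The lattice $E_8$ contains four orthogonal
roots, so by the four squares theorem it contains a vector $u$ with
$\beta(u)=\kappa$. Let $A_1=\Z\alpha$ with $\beta(\alpha)=1$, and put
\[
	\Lns=A_1\oplus\{x\in E_8 : \beta(x,u)\equiv0\pmod p\}.
\]
As $\beta(u,u)=2\kappa$ is prime to $p$, this lattice does not contain $u$, and
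it has index $p$ in $A_1\oplus E_8$. Hence $\Lns^\vee/\Lns$ has order $2p^2=m$.
The vector $g=\alpha/2+u/p$ lies in $\Lns^\vee$ and has order $m$ modulo $\Lns$,
and $\beta(g)=(p^2+4\kappa)/N$. We send $g$ to $1$.
\end{proof}

From now on $\Lns$ may be any lattice as in Lemma \ref{lem:lattice}. This
includes the one chosen in \cite{KS}.

\section{Jacobi forms}

A \emph{Jacobi cusp form} of weight $k$ and index $\Lns$ is a holomorphic
function on $\HH\times(\Lns\otimes\CC)$ with an expansion
\[
	\psi(\tau,\zz)=\sum_{x\in\Lns^\vee}\ \sum_{n\in\Z,\ n>\beta(x)}
	c_\psi(n,x)\,q^n\,e(\beta(x,\zz))
\]
which satisfies
\begin{align}
	\psi(\tau,\zz+\tau y)&=e(-\beta(y)\tau-\beta(y,\zz))\,\psi(\tau,\zz)
	\qquad(y\in\Lns),\label{eqn:elliptic}\\
	\psi(-1/\tau,\zz/\tau)&=\tau^k\,e(\beta(\zz)/\tau)\,\psi(\tau,\zz).
	\label{eqn:modular}
\end{align}
Invariance under the remaining generators of the Jacobi group is implied by the
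expansion. We write $S_{k,\Lns}$ for the space of these forms, and we set
$c_\psi(n,x)=0$ for $n\notin\Z$. In the expression $c_\psi(\beta(s)-D/N,s)$, the
class $s\in\Z/m$ stands for any of its representatives in $\Lns^\vee$.

The theta series
\[
	\Theta_s(\tau,\zz)=\sum_{x\in s+\Lns}q^{\beta(x)}\,e(\beta(x,\zz))
	\qquad(s\in\Z/m)
\]
satisfy \eqref{eqn:elliptic}, and Poisson summation gives the usual formula
\begin{equation}\label{eqn:theta}
	\Theta_s(-1/\tau,\zz/\tau)=\frac{\big(\sqrt{\tau/i}\,\big)^9}{\sqrt m}\,
	e(\beta(\zz)/\tau)\sum_{r\in\Z/m}e(-\beps rs/m)\,\Theta_r(\tau,\zz).
\end{equation}
We will also use $\vartheta(\tau)=\sum_{t\in\Z}q^{t^2/2}$, for which
$\vartheta(-1/\tau)=\sqrt{\tau/i}\,\vartheta(\tau)$. By Jacobi's triple product
it has no zeros in $\HH$.

\section{Main results}\label{sect:main}

\begin{prop}\label{prop:modularity}
For every homomorphism $\lambda:\Pic(Y)\to\Q$ there is
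$\psi_\lambda\in S_{6,\Lns}$ such that, for all $D<0$ and all $s\in\Z/m$,
\[
	c_{\psi_\lambda}(\beta(s)-D/N,s)=\lambda(Z_{D,s}).
\]
\end{prop}

\begin{proof}
Consider the formal series $h_s=\sum_{D<0}\lambda(Z_{D,s})\,q^{-D/N}$, and note
that $h_s=h_{-s}$. If $t\in\Z$ and $v$ is a form of discriminant $D$, then
$M=t+v$ has trace $2t$ and determinant $t^2-D$. So $(\tr M)^2<4\det M$ if and
only if $D<0$, and in that case $z_M=z_v$. Therefore
\[
	\Fix_{n,\phi_s}=\sum_{t\in\Z,\ t^2<n}Z_{t^2-n,s},\qquad
	\Fix_{n,\phi'_s}=\sum_{t\in m\Z,\ t^2<n}Z_{t^2-n,s}.
\]
With $\tilde\lambda$ as in Proposition \ref{prop:fixed}, this reads
\begin{equation}\label{eqn:product}
	\sum_{n\geq1}\tilde\lambda(T_{n,\phi_s})\,q^{n/N}=\vartheta(\tau/m)\,h_s,
	\qquad
	\sum_{n\geq1}\tilde\lambda(T_{n,\phi'_s})\,q^{n/N}=\vartheta(m\tau)\,h_s.
\end{equation}
As power series in $q^{1/N}$, the left hand sides converge in the open unit
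disc, where $\vartheta(\tau/m)$ has no zeros. Hence $h_s$ converges there as
well.

The matrices $M$ and $-M$ act in the same way on $\cS$, so
$T_{\phi'_r}=T_{\phi'_{-r}}$. Proposition \ref{prop:hecke} and Lemma
\ref{lem:fourier} then give
\[
	T_{\phi_s}(-1/\tau)=\tau^2\sum_{r\in\Z/m}\cos(2\pi\beps rs/m)\,
	T_{\phi'_r}(\tau).
\]
Take $\tau$ on the imaginary axis. Then $\tau^2$, $e_N(\tau)$ and $e_N(-1/\tau)$
are real, so we can apply the $\R$-linear map $\tilde\lambda$ term by term. By
\eqref{eqn:product} we get
\[
	\vartheta\left(\frac{-1}{m\tau}\right)h_s(-1/\tau)
	=\tau^2\,\vartheta(m\tau)\sum_{r\in\Z/m}\cos(2\pi\beps rs/m)\,h_r(\tau).
\]
We cancel the theta functions and use $h_r=h_{-r}$ to obtain
\begin{equation}\label{eqn:h}
	h_s(-1/\tau)=\frac{\tau^2}{\sqrt{m\tau/i}}\sum_{r\in\Z/m}
	e(\beps rs/m)\,h_r(\tau).
\end{equation}
By analytic continuation this holds on all of $\HH$.

Now let
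\[
	\psi_\lambda=\sum_{s\in\Z/m}h_s\,\Theta_s
	=\sum_{s\in\Z/m}\ \sum_{x\in s+\Lns}\ \sum_{D<0}
	\lambda(Z_{D,s})\,q^{\beta(x)-D/N}\,e(\beta(x,\zz)).
\]
If $Z_{D,s}\neq0$ then $D/N\equiv\beps s^2/N\equiv\beta(x)\pmod1$, so the
exponent $\beta(x)-D/N$ is an integer larger than $\beta(x)$. Equation
\eqref{eqn:elliptic} is inherited from the $\Theta_s$. Finally, multiply
\eqref{eqn:theta} by \eqref{eqn:h} and sum over $s$. By orthogonality of
characters we obtain \eqref{eqn:modular}, with the factor
$\tau^2(\tau/i)^4=\tau^6$.
\end{proof}

\begin{thm}\label{thm:main}
There are $\psi_E\in S_{6,\Lns}$ and $Q\in E(\Q)\otimes\Q$ such that
\[
	Q_{D,s}^+=c_{\psi_E}\left(\beta(s)-D/4p^2,s\right)\,Q
\]
for all negative discriminants $D$ prime to $p$ and all $s\in\Z/2p^2$. Moreover,
$Q\neq0$ if and only if $L'(E/\Q,1)\neq0$.
\end{thm}

\begin{proof}
If $L'(E/\Q,1)=0$, Proposition \ref{prop:vanishing} allows us to take $Q=0$ and
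$\psi_E=0$.

Otherwise $E(\Q)\otimes\Q$ is spanned by a point $Q\neq0$, by Theorem
\ref{thm:gzk}. Choose a $\Q$-linear map $\mu:E(\CC)\otimes\Q\to\Q$ with
$\mu(Q)=1$. By \eqref{eqn:rational} we have $Q_{D,s}^+=\mu(Q_{D,s}^+)\,Q$. Let
$\rho:Y\to Y_{ns}^+$ be the natural finite map, and put
\[
	\lambda=\frac1{\deg\rho}\,\mu\circ\pi^+\circ\rho_*:\Pic(Y)\longrightarrow\Q.
\]
For $p\nmid D$ we have $Z_{D,s}=\rho^*P_{D,s}^+$: this is Lemma
\ref{lem:cycles}(1) if $(D,s)$ is admissible, and both sides are zero if it is
not. Hence $\lambda(Z_{D,s})=\mu(Q_{D,s}^+)$, and the form
$\psi_E=\psi_\lambda$ of Proposition \ref{prop:modularity} has the required
coefficients.
\end{proof}

\section{An explicit example}

Take $p=17$ and $\eps=5$, the case computed in \cite{KS}. Then $N=1156$ and
$\beps=925=17^2+4\cdot159$. In the standard coordinates of $E_8$, where
$\beta(x)=\frac12\,x\cdot x$, the vector $u=(17,5,2,0,0,0,0,0)$ has
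$\beta(u)=159$. So the index of $\psi_E$ can be taken to be
\[
	\Lns=A_1\oplus\{x\in E_8 : x\cdot u\equiv0\pmod{17}\}.
\]
The pair $(D,s)=(-3,215)$ is admissible, because $215^2+15=40N$. Here the sum
over $t$ in the proof of Proposition \ref{prop:modularity} has only one non-zero
term, and $Z_{-3,215}=\Fix_{3,\phi_{215}}$. Thus the first special cycle, pulled
back to $Y$, is the divisor of fixed points of a Hecke correspondence of
determinant $3$.

\end{document}
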